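\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,times}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\fh}{\widehat f}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Pb}{\overline\Phi}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}
\title{Power and Prediction Guarantees\\ for Knockoffs with an Arbitrary Learner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether control of the false discovery rate (FDR) is compatible with accurate prediction has been understood only for particular estimators in particular models. We give an answer that covers every learning algorithm and every response distribution. The learner is fitted to the features together with $O(1/q)$ knockoff copies of each, and variables are scored by the minimum-norm allocation of the fitted variance. The resulting filter controls the FDR at level $q$ in finite samples. On every data set, the fitted model restricted to the selected variables has at most a constant multiple of the learner's own excess risk, and the same bound holds for the signal left in the unselected variables. As the number of copies grows, the constant tends to one for independent features, and to at most the condition number for Gaussian features. The analogous bounds fail for Shapley and total Sobol' scores. We also settle a question of Weinstein, Barber and Cand\`es: tuning the Lasso by its FDR can have infinite risk inflation at every level, whereas filtering a well-tuned Lasso has uniformly bounded inflation.
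\end{abstract}

\section{Introduction}
Imagine that an analyst has fitted a flexible model, perhaps a forest or a neural network, and must now report which of $p$ features matter. She wants the reported set to contain few irrelevant features. She also wants it to be complete enough that predictions based on it are nearly as good as those of the full fit. Knockoffs \cite{BC,CFJL} meet the first requirement for any fitting method, by controlling the false discovery rate. This paper is about the second.

Abramovich, Benjamini, Donoho and Johnstone \cite{ABDJ} discovered that the two requirements can agree: for sparse normal means, FDR thresholding is adaptively minimax. Su and Cand\`es \cite{SC} proved minimaxity of the FDR-motivated SLOPE estimator under Gaussian designs, and Song and Cheng \cite{SoC} studied the false discoveries of rate-minimax estimators. Weinstein, Barber and Cand\`es \cite{WBC} asked for something stronger than a worst-case bound. Is the risk of an FDR-calibrated fit within a small factor of the oracle's risk for \emph{every} signal? They gave numerical evidence for the Lasso and left the question open.

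The theory of power is likewise tied to specific models. Following \cite{WBC}, sharp asymptotic calculations have been made in linear models \cite{LR,WJ,WSBBC,ALM,KLM,HW}. Power consistency is known for linear and additive models under minimum signal conditions \cite{FDLL,DLL}. For black-box learners, the link between predictive risk and power has been examined empirically \cite{HRT}. We know of no earlier guarantee on what knockoffs miss that applies to an arbitrary learner and an arbitrary response.

Our main result is such a guarantee. Give any learner the features together with $m$ knockoff copies of each, where $\theta:=1.93/\{q(m+1)\}<1$, and let $\fh$ be its fit. We construct a set $S$ with FDR at most $q$, and let $\fh_S$ be the fit with all other variables averaged out. If $f$ is the regression function, then on every data set
\begin{equation}\label{eq:main}
\|\fh_S-f\|^2\ \le\ \frac{\kappa}{1-\theta}\,\|\fh-f\|^2 .
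\end{equation}
Here $\|\cdot\|$ is the out-of-sample $L^2$ norm and $\kappa$ measures the dependence among the features, with $\kappa=1$ when they are independent. There is no remainder term, and no assumption on sparsity, smoothness, signal strength, noise or sample size. Taking $m\ge 4/q$ makes $1/(1-\theta)$ smaller than two.

Every prediction guarantee for the learner thus becomes a guarantee for a procedure with finite-sample FDR control. The right side of \eqref{eq:main} refers to the problem with knockoffs added. We also compare with an arbitrary predictor trained \emph{without} knockoffs, at an additive cost of order $k\log\{ep/(qk)\}/n$ when $k$ features are relevant.

The proof charges each missed signal to fitted variance spent on knockoffs, all of which is error. A version of this idea for Lasso coefficients appears in Fan et al.\ \cite{FDLL}. For a nonlinear fit, variance is shared through interactions, and the usual ways of dividing it break the argument. What works is the minimum-norm base of Fujishige \cite{Fuj}, known in economics as the egalitarian solution \cite{DR}. We combine it with multiple knockoffs \cite{GZ}, drawn through a latent variable \cite{Berti}, and with the compound p-value theorem of Barber and Samworth \cite{BS}.

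Section \ref{sec:scores} defines the scores, and Section \ref{sec:filter} the filter. Section \ref{sec:power} bounds the missed signal. Section \ref{sec:pred} proves \eqref{eq:main}, gives lower bounds, and answers the question of \cite{WBC}. Remarks on open problems follow in Section \ref{sec:disc}.

\section{An allocation of the fitted variance}\label{sec:scores}
We observe $n$ independent copies of $(X,Y)$. The law of $X=(X_1,\dots,X_p)$ is known, and the law of $Y$ given $X$ is arbitrary. Let $\calH=\{1,\dots,p\}$, and let $\calH_0$ be the set of $j$ for which $Y$ is independent of $X_j$ given $X_{-j}$. The FDR of a selected set $S$ is $\EE[|S\cap\calH_0|/(1\vee|S|)]$.

\subsection{Knockoffs from a latent variable}
Call a random element $U$ a \emph{decoupler} if $X_1,\dots,X_p$ are independent given $U$. Every model-X knockoff $\widetilde X$ supplies one, namely the list of unordered pairs $\{X_j,\widetilde X_j\}$. Let $\kappa\in[1,\infty]$ be the smallest constant such that
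\begin{equation}\label{eq:kappa}
\big\|h-\EE[h\mid X_S]\big\|^2\le\kappa\,\big\|h-\EE[h\mid X_S,U]\big\|^2
\end{equation}
for all $S\subset\calH$ and all square-integrable $h=h(X)$. This is approximate conservation of variance in the sense of \cite{CE}, required under every conditioning. For independent features we take $U$ constant, and $\kappa=1$. The next result, proved in the Appendix, gives two further examples.

\begin{proposition}\label{prop:kappa}
(a) Let $X\sim\calN(0,\Sigma)$ and let $D$ be diagonal with $0\prec D\preceq\Sigma$. Write $X=U+\xi$ with $\xi\sim\calN(0,D)$ independent of $U$. Then $\kappa\le\lambda_{\max}(D^{-1/2}\Sigma D^{-1/2})$. For $D=\lambda_{\min}(\Sigma)I$ this is the condition number of $\Sigma$.

(b) Let $X$ be a strictly positive Markov random field with finite state space, on a graph properly colored with $\chi$ colors. Let $c_{ji}$ be the largest total variation change in the law of $X_j$ given $X_{-j}$ caused by changing $X_i$, and suppose $\max_i\sum_jc_{ji}\le c<1$. Let $U$ reveal a uniformly chosen color and all features of the other colors. Then $\kappa\le\chi/(1-c)$.
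\end{proposition}

For each observation, draw $U$ given $X$ without looking at $Y$. Then draw $m$ copies of each $X_j$, independently, from its law given $U$. Let $\calK$ index these $mp$ knockoffs, put $\calI=\calH\cup\calK$, and write $Z=(Z_i)_{i\in\calI}$, so that $Z_\calH=X$. The coordinates of $Z$ are independent given $U$, and the $m+1$ versions of each feature are exchangeable.

A \emph{learner} is any algorithm that maps the $n$ pairs $(Z,Y)$ to a square-integrable function $\fh(z)$. We always run it blind: the $m+1$ columns belonging to each feature are randomly permuted beforehand, and the permutations are undone in the output. Norms and conditional expectations of $\fh$ refer to a fresh draw of $(Z,U)$, with the training data held fixed. For $f(X)=\EE[Y\mid X]$, the quantity $\|\fh-f\|^2$ is therefore the learner's excess risk.

\subsection{The scores}
Let $E_i$ denote conditional expectation given $(Z_{-i},U)$. By conditional independence these orthogonal projections commute. Hence
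$$Q_B=\prod_{i\in B}(1-E_i)\prod_{i\notin B}E_i,\qquad B\subset\calI,$$
are mutually orthogonal projections with $\sum_{B\subset J}Q_B=\EE[\,\cdot\mid Z_J,U]$. This is the ANOVA decomposition, taken conditionally on $U$. Put
$$a_B=\|Q_B\fh\|^2,\qquad g(A)=\sum_{B:\,B\cap A\ne\emptyset}a_B=\big\|\fh-\EE[\fh\mid Z_{\calI\setminus A},U]\big\|^2 .$$
An \emph{allocation} divides each $a_B$, $B\neq\emptyset$, into nonnegative shares for the members of $B$. Its \emph{load vector} lists the total received by each coordinate. The load vectors form a compact convex set $\mathcal P$.

We define the scores $T=(T_i)_{i\in\calI}$ to be the unique point of $\mathcal P$ with smallest Euclidean norm. For a linear fit $\sum_i b_iz_i$ with independent standardized features, $T_i=b_i^2$. Appendix \ref{app:comp} computes $T$ in general from polynomially many evaluations of $\fh$.

\begin{lemma}\label{lem:alloc}
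For all $A,J\subset\calI$ and $t\ge0$,
\begin{align}
\sum_{i\in A}T_i&\le g(A),\label{eq:core}\\
\sum_{\emptyset\neq B\subset J:\ \min_{i\in B}T_i\le t}a_B&\le\sum_{i\in J:\ T_i\le t}T_i.\label{eq:tight}
\end{align}
\end{lemma}
\begin{proof}
Fix an allocation with load vector $T$. Members of $A$ receive shares only from sets that meet $A$, which gives \eqref{eq:core}. Next, a set $B$ gives positive shares only to its members of smallest score. Otherwise, moving a small amount to such a member would reduce $\sum_iT_i^2$. So every $a_B$ on the left of \eqref{eq:tight} goes entirely to coordinates counted on the right.
\end{proof}

\section{Calibration with pooled knockoffs}\label{sec:filter}
Fix $q\in(0,1)$ and choose $m$ so that
$$\theta=\frac{1.93}{q(m+1)}<1 .$$
Let $R(t)=|\{j\in\calH:T_j\ge t\}|$ and $V(t)=|\{i\in\calK:T_i\ge t\}|$. The filter selects
\begin{equation}\label{eq:filter}
S=\{j\in\calH:T_j\ge\widehat t\,\},\qquad
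\widehat t=\min\Big\{t\in\{T_1,\dots,T_p\}:\ \frac{R(t)}{R(t)+V(t)}\ge\theta\Big\},
\end{equation}
with $\min\emptyset=\infty$. Each feature is compared with all the knockoffs, not just its own. This makes $S$ an upper level set of the scores, which is what we need in order to use \eqref{eq:tight}.

\begin{theorem}[FDR control]\label{thm:fdr}
For every learner, every law of $Y$ given $X$, and all $n$ and $p$, the set $S$ has FDR at most $q$.
\end{theorem}
\begin{proof}
We use Theorem 1 of \cite{BS}: if $P_1,\dots,P_p\in[0,1]$ are independent and $\sum_{j\in\calH_0}\PP(P_j\le u)\le pu$ for all $u\in[0,1]$, then the Benjamini--Hochberg procedure at level $\alpha$ has FDR at most $1.93\alpha$. The pooling step below follows the Monte Carlo example in that paper.

Let $j\in\calH_0$. Permuting the versions of feature $j$ preserves the law of $Z$, and the law of $Y$ given $Z$ depends only on $X_{-j}$. So the permutation preserves the law of the training data. Blinding makes $\fh$ equivariant in distribution, and $T$ is an equivariant function of $\fh$. Arrange $T$ as an array with one row of length $m+1$ for each feature. Its law is then invariant under separate permutations of the null rows.

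Condition on the nonnull rows and on the multiset of entries in each null row. The scores $T_j$, $j\in\calH_0$, are now independent uniform draws from their rows, and the function $N=R+V$ is fixed. Put $P_j=N(T_j)/\{(m+1)p\}$. These are conditionally independent, the nonnull ones being constant. For any $x\geq 0$, at most $x$ coordinates $i\in\calI$ satisfy $N(T_i)\le x$. Conditionally, therefore,
$$\sum_{j\in\calH_0}\PP(P_j\le u)\le\frac{|\{i\in\calI:N(T_i)\le u(m+1)p\}|}{m+1}\le pu .$$
Finally, $R(T_j)=|\{l\in\calH:P_l\le P_j\}|$, and the inequality in \eqref{eq:filter} at $t=T_j$ reads $P_j\le(q/1.93)R(T_j)/p$. Thus $S$ is the Benjamini--Hochberg set at level $q/1.93$.
\end{proof}

The filter stops only when knockoffs are abundant at every lower level. The next lemma records this in integrated form.

\begin{lemma}\label{lem:count}
Suppose $S\ne\calH$, and let $t'=\max_{j\in\calH\setminus S}T_j$. Then
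$$\sum_{j\in\calH}\min(T_j,t')\le\frac{\theta}{1-\theta}\sum_{i\in\calK}T_i .$$
\end{lemma}
\begin{proof}
For $0\le s\le t'$, let $s'$ be the smallest of $T_1,\dots,T_p$ that is at least $s$. Since $s'\le t'<\widehat t$, the inequality in \eqref{eq:filter} fails at $s'$. Hence
$$R(s)=R(s')\le\frac{\theta}{1-\theta}V(s')\le\frac{\theta}{1-\theta}V(s).$$
Integrate over $s\in[0,t']$.
\end{proof}

\section{Power Analysis}\label{sec:power}
Without a model for the response, a natural measure of Type II error is the part of the signal that the selected variables fail to explain. The following bound is deterministic. It holds for every law of $X$, even when $\kappa=\infty$.

\begin{theorem}[Missed signal]\label{thm:power}
On every data set, and for every square-integrable $f=f(X)$,
\begin{equation}\label{eq:power}
\big\|f-\EE[f\mid X_S,U]\big\|^2\le\frac{\|\fh-f\|^2-\|\EE[\fh-f\mid X_S,U]\|^2}{1-\theta}.
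\end{equation}
Consequently, if $\kappa<\infty$, then $\|f-\EE[f\mid X_S]\|^2\le\kappa\|\fh-f\|^2/(1-\theta)$.
\end{theorem}
\begin{proof}
If $S=\calH$ the left side vanishes, so assume otherwise. Divide the sets $B\subset\calI$ into three classes: the subsets of $S$, the other subsets of $\calH$, and the sets that meet $\calK$. Let $\calQ_1,\calQ_2,\calQ_3$ be the sums of $Q_B$ over these classes, and put $e_l=\|\calQ_l(\fh-f)\|^2$. Then $\calQ_1=\EE[\,\cdot\mid X_S,U]$ and $\|\fh-f\|^2=e_1+e_2+e_3$.

Since $f$ does not involve the knockoffs, $\calQ_3f=0$. Thus $e_3=g(\calK)$, and the left side of \eqref{eq:power} equals $\|\calQ_2f\|^2$.

Every set in the second class contains a feature with score at most $t'$. Applying \eqref{eq:tight} with $J=\calH$, then Lemma \ref{lem:count}, then \eqref{eq:core} with $A=\calK$, we obtain
\begin{equation}\label{eq:chain}
\|\calQ_2\fh\|^2\le\sum_{j\in\calH}\min(T_j,t')\le\frac{\theta}{1-\theta}\sum_{i\in\calK}T_i\le\frac{\theta}{1-\theta}\,e_3 .
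\end{equation}
By the triangle and Cauchy--Schwarz inequalities,
$$\|\calQ_2f\|^2\le\Big(\sqrt{e_2}+\sqrt{\tfrac{\theta}{1-\theta}\,e_3}\Big)^2\le\frac{e_2+e_3}{1-\theta}.$$
This is \eqref{eq:power}. The last claim follows from \eqref{eq:kappa}.
\end{proof}

Theorem \ref{thm:power} also bounds the number of misses. Measure the strength of feature $j$ by $\mathrm{Sh}_j=\sum_{B\ni j}\|Q_Bf\|^2/|B|$. For independent features this is the Shapley effect of $f$ \cite{Owen}. For $f=x^\top\beta$ in Proposition \ref{prop:kappa}(a), it is $D_{jj}\beta_j^2$. Since $\sum_{j\notin S}\mathrm{Sh}_j\le\|\calQ_2f\|^2$, we have for every $\mu>0$
$$\big|\{j\notin S:\mathrm{Sh}_j\ge\mu\}\big|\le\frac{\|\fh-f\|^2}{(1-\theta)\mu}.$$
So if $k$ features have strength at least $\mu$, the proportion of them selected tends to one whenever the excess risk is $o(k\mu)$ and $\theta$ is fixed.

The choice of scores is essential. To see this, take independent random signs as features, and run \eqref{eq:filter} with either of two standard alternatives. Because $\theta>1/(m+1)$, a feature that has the lowest score of all coordinates is never selected.

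\emph{Total Sobol' indices.} These are the scores $g(\{i\})$, which measure the change in $\fh$ when one coordinate is resampled. Let
$$f=p^{-1/2}\sum_{j\le p}x_j,\qquad\fh=f+\sqrt{2/p}\,\prod_{i\in\calK}z_i .$$
Each feature scores $1/p$ and each knockoff $2/p$, so nothing is selected. The missed signal is $1$, while $\|\fh-f\|^2=2/p$.

\emph{Shapley values.} These are the scores $\sum_{B\ni i}a_B/|B|$. Let $p=2k$ and
$$f=x_1\cdots x_k\cdot k^{-1/2}\sum_{j>k}x_j,\qquad\fh=f+k^{-1}\sum_{i\in\calK}z_i .$$
The last $k$ features score $1/\{k(k+1)\}$ and each knockoff $1/k^2$, so none of these features is selected. Again the missed signal is $1$, while $\|\fh-f\|^2=2m/k$.

Neither alternative, then, satisfies \eqref{eq:power} with any dimension-free constant.

\section{Prediction}\label{sec:pred}
\subsection{Oracle inequalities}
After selection we predict with $\fh_S=\EE[\fh(Z)\mid X_S]$, a function of the selected features alone.

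\begin{theorem}[Prediction after selection]\label{thm:pred}
Suppose $\kappa<\infty$. On every data set, and for every square-integrable $f=f(X)$,
$$\|\fh_S-f\|^2\le\frac{\kappa}{1-\theta}\,\|\fh-f\|^2 .$$
\end{theorem}
\begin{proof}
By orthogonality,
$$\|\fh_S-f\|^2=\big\|\EE[\fh-f\mid X_S]\big\|^2+\big\|f-\EE[f\mid X_S]\big\|^2 .$$
In the notation of the previous proof, the first term is at most $e_1$ by Jensen's inequality. The second is at most $\kappa(e_2+e_3)/(1-\theta)$ by \eqref{eq:kappa} and \eqref{eq:power}. Since $\kappa/(1-\theta)\geq1$, the result follows.
\end{proof}

For independent features, the factor can be made as close to one as we like with a fixed $m$. Hence FDR control preserves the \emph{leading constant} of any risk bound that is asymptotically unchanged when $p$ is multiplied by a constant.

For example, take an i.i.d.\ $\calN(0,1/n)$ design with noise variance $\sigma^2$, where $k/p\to0$ and $k\log p/n\to0$. For any $\gamma>0$, SLOPE with suitable weights has squared error at most $(2+\gamma)\sigma^2k\log(p/k)$ with probability tending to one, uniformly over $k$-sparse vectors, and $2$ is the minimax constant \cite{SC}. Used as the learner, with $m$ large, it gives an estimator with the same property whose support has FDR at most $q$ in finite samples.

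We next remove the knockoffs from the benchmark altogether.

\begin{corollary}[Comparison with any predictor]\label{cor:pre}
Let $f_0(x)$ be any predictor with values in $[-1,1]$, fixed or trained on independent data. There is a procedure with FDR at most $q$ such that, whenever $|Y|\le1$ and $f=\EE[Y\mid X]$ depends on at most $k$ features, $1\le k\le p$,
$$\EE\|\fh_S-f\|^2\le\frac{\kappa}{1-\theta}\Big\{\|f_0-f\|^2+\frac{8k}{n+1}\log\frac{4e(m+1)p}{k}\Big\}.$$
The expectation is conditional on $f_0$, and the procedure does not use $k$.
\end{corollary}
\begin{proof}
For each $J\subset\calH$, and each choice of one version of every feature in $J$, form a candidate $h(z)$ by evaluating the function $\EE[f_0\mid X_J=\cdot\,]$ at the chosen versions. Give it the weight
$$w_h=2^{-|J|-1}\binom p{|J|}^{-1}(m+1)^{-|J|}.$$
The weights sum to at most one, and the weighted family is unchanged by blinding.

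As the learner use the progressive mixture rule. It averages, over $t=0,\dots,n$, the mixtures of candidates with weights proportional to $w_h\exp(-L_t(h)/8)$, where $L_t(h)$ is the total squared loss on the first $t$ observations. For responses and candidates in $[-1,1]$, this rule satisfies \cite{Cat,Aud}
$$\EE\|\fh-f\|^2\le\min_h\Big\{\|h-f\|^2+\frac{8\log(1/w_h)}{n+1}\Big\}.$$
Choose $J$ of size $k$ containing the features on which $f$ depends, with the original versions. Then $\|h-f\|=\|\EE[f_0-f\mid X_J]\|\le\|f_0-f\|$ and $\log(1/w_h)\le k\log\{4e(m+1)p/k\}$. Now apply Theorems \ref{thm:fdr} and \ref{thm:pred}.
\end{proof}

Take $m=\lceil4/q\rceil$ and train $f_0$ on half of the sample. If any method attains risk $r_n$ over some class of such regression functions, then an FDR-controlling method attains risk of order
$$\kappa\Big(r_{n/2}+\frac kn\log\frac{ep}{qk}\Big).$$
Nothing else about the class matters, and any adaptivity of the original method is inherited. The aggregation step, unlike the filter, is not computationally efficient.

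\subsection{Lower bounds}
Call a method \emph{valid} if it outputs a set $S$ and a predictor depending only on $x_S$, and has FDR at most $q$ for every response law. The next result is proved in the Appendix. It shows that every valid method needs of order $1/q$ copies in the benchmark to achieve a constant factor, and that the linear dependence on $\kappa$ cannot be improved in general.

\begin{proposition}\label{prop:lower}
Let $q\le1/16$ and $m\ge0$.

(a) For every $p$ there is a finite family of problems with i.i.d.\ features and $n=1$ on which some learner has expected excess risk at most $8q(m+1)$, while every valid method has worst-case expected excess risk at least $1/4$.

(b) For every $n$ and every $\kappa\ge8n$ there is a pair of Gaussian linear problems, with a decoupler of constant $\kappa$, on which some learner has excess risk at most $2/\kappa$, while every valid method has expected excess risk at least $1/2$.
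\end{proposition}

\subsection{Risk inflation under linear sparsity}
We now turn to the setting of \cite{WBC}. The design has i.i.d.\ $\calN(0,1/n)$ entries, $n/p\to\delta$, and the Gaussian noise has variance $\sigma^2>0$. The coefficients are i.i.d.\ with finite variance: zero with probability $1-\epsilon$, and otherwise drawn from $\Pi^*$, where $0<\epsilon<1$. Let $r$ independent knockoff columns be added, with $r/p\to\rho\ge0$.

Write $\eta_t$ for soft thresholding at $t$, let $W\sim\calN(0,1)$, and put $\psi(\mu,\alpha)=\EE(\eta_\alpha(\mu+W)-\mu)^2$ and $\Pb=1-\Phi$. Fix a Lasso penalty $\lambda>0$. By \cite[Theorem 1.5]{BM}, the joint empirical law of the true and estimated coefficients converges, together with its second moments, to that of $(\Pi',\eta_{\alpha\tau}(\Pi'+\tau W))$. Here $\Pi'$ is the limiting law of the augmented coefficients. The pair $(\alpha,\tau)$ is the unique positive solution, with $(1+\rho)\psi(0,\alpha)<\delta$, of
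\begin{align}
\tau^2&=\sigma^2+\frac{\tau^2}{\delta}\big\{(1-\epsilon+\rho)\psi(0,\alpha)+\epsilon\,\EE\psi(\Pi^*/\tau,\alpha)\big\},\label{eq:se1}\\
\lambda&=\alpha\tau\Big(1-\frac{2(1-\epsilon+\rho)\Pb(\alpha)+\epsilon\omega}{\delta}\Big),\qquad\omega=\PP(|\Pi^*+\tau W|>\alpha\tau).\label{eq:se2}
\end{align}
As in \cite{WBC}, the limiting false discovery proportion is
$$\FDP^\infty_\rho(\lambda)=\frac{2(1-\epsilon)\Pb(\alpha)}{2(1-\epsilon)\Pb(\alpha)+\epsilon\omega}.$$
Let $R^\infty(\lambda)$ be the limiting mean squared error per coordinate when $\rho=0$, which equals $\delta(\tau^2-\sigma^2)$.

The \emph{risk inflation} of \cite{WBC} is the supremum over $\Pi^*$ of $R^\infty(\lambda)/\inf_{\lambda'}R^\infty(\lambda')$, where $\lambda$ is calibrated to the level $q$. Those authors asked whether it is finite, and whether some $q$ keeps it near one for all $(\epsilon,\delta,\sigma)$. The answer is negative for every calibration that keeps the limiting FDP at or below $q$.

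\begin{theorem}[Tuning by the FDR]\label{thm:neg}
For every $q\in(0,1)$, $\rho\ge0$ and $\sigma>0$ there exist $\epsilon$ and $\delta$ with the following property. If $\Pi^*$ is a point mass at $A$ and $A\to\infty$, then $\inf_\lambda R^\infty(\lambda)$ stays bounded, but
$$\inf\{R^\infty(\lambda):\FDP^\infty_\rho(\lambda)\le q\}\to\infty .$$
\end{theorem}

The trouble is that one parameter controls both shrinkage and selection. Separating the two gives a positive answer. Under linear sparsity even doubling $p$ can cross a phase transition, so here we use few knockoffs: $r\to\infty$ with $r/p\to0$.

Let $b\in\mathbb R^{p+r}$ be any estimator that is equivariant under permutations of the columns. Put $T_i=b_i^2$, and define $R(t)$ and $V(t)$ as before. Select $S=\{j\le p:T_j\ge\widehat t\,\}$, where $\widehat t$ is the smallest observed score $t$ with
\begin{equation}\label{eq:wbc}
\frac{p}{1+r}\,\{1+V(t)\}\le q\,\{1\vee R(t)\},
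\end{equation}
and $\widehat t=\infty$ if there is none. The null and knockoff scores are exchangeable, so the FDR is at most $q$ for all $n$ and $p$ by \cite[Theorem 3.1]{WBC}. Let $b_S\in\mathbb R^p$ agree with $b$ on $S$ and vanish elsewhere.

\begin{theorem}[Filtering a tuned estimator]\label{thm:pos}
(a) Suppose $p^{-1}\sum_{j\le p}(b_j^2-L)_+\to0$ in probability as $p\to\infty$ and then $L\to\infty$. With $\pi_0=|\calH_0|/p$,
$$\|b_S-\beta\|_2^2\le\frac{1}{q\pi_0}\,\|b_\calH-\beta\|_2^2+o_{\PP}(p).$$

(b) If $b$ is the Lasso with any fixed penalty $\lambda>0$, then for all $\epsilon,\delta,\sigma$ and $\Pi^*$,
$$\frac1p\|b_S-\beta\|_2^2\le\min\Big\{\frac1{q(1-\epsilon)},\ \big(1+q^{-1/2}\big)^2\Big\}R^\infty(\lambda)+o_{\PP}(1).$$
\end{theorem}

Part (b) applies in particular at the oracle penalty, and part (a) allows data-driven tuning. The factor is bounded uniformly in all the parameters of the model, and tends to one as $q\to1$ and $\epsilon\to0$. Both theorems are proved in the Appendix.

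\section{Discussion}\label{sec:disc}
Knockoffs are valid for any learner. We have shown that, with the right scores, they also inherit the learner's accuracy, both as a bound on the missed signal and as a bound on prediction error. Theorems \ref{thm:power} and \ref{thm:pred} use only orthogonal projections, so they hold equally for targets with values in a Hilbert space, such as vectors of class probabilities. Each $X_j$ may also be a group of variables.

Several questions remain. We have assumed that the law of the features is known. We do not claim that the constants $1.93$ and $1/(1-\theta)$, or those of Theorem \ref{thm:pos}, are the best possible. An efficient version of Corollary \ref{cor:pre} would be useful. Finally, when the features are strongly dependent, Proposition \ref{prop:lower}(b) shows that single variables are the wrong unit of discovery. It would be interesting to choose groups from the data while keeping an inequality like \eqref{eq:main}.

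\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
(a) Let $K=\lambda_{\max}(D^{-1/2}\Sigma D^{-1/2})$ and $A=\calH\setminus S$. Given $X_S$, the pair $(X_A,U)$ is Gaussian, and
$$\mathrm{Cov}(X_A\mid X_S)\preceq\Sigma_{AA}\preceq KD_{AA}=K\,\mathrm{Cov}(X_A\mid X_S,U).$$
So the squared canonical correlations of $X_A$ and $U$, given $X_S$, are at most $1-1/K$. In canonical coordinates, conditioning on $U$ maps the Hermite polynomials of $X_A$ to orthogonal functions, and multiplies the norm of each nonconstant one by a nonempty product of these correlations. Hence
$$\mathrm{Var}\big(\EE[h\mid X_S,U]\mid X_S\big)\le(1-1/K)\,\mathrm{Var}(h\mid X_S).$$
The law of total variance now gives \eqref{eq:kappa} with constant $K$.

(b) Features of one color are independent given the others, so $U$ is a decoupler. Fix $X_S$, and consider the reversible chain that picks a uniform color and resamples the features of that color outside $S$. Its Dirichlet form at $h$, averaged over $X_S$, is $\|h-\EE[h\mid X_S,U]\|^2$.

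Couple two states that differ only at $i$. If the color of $i$ is picked, they can be made to coincide. Otherwise each resampled $j$ can be made to disagree with probability at most $c_{ji}$. The expected Hamming distance after one step is thus at most $1-(1-c)/\chi$. By path coupling, the chain contracts the Wasserstein distance by this factor. Its spectral gap is therefore at least $(1-c)/\chi$ \cite[Theorem 13.1]{LP}, which gives \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
In both examples $f(X)=X_J$ has variance one, so a method that selects nothing has excess risk at least one.

(a) Let the features be uniform on a set of $M=\lfloor p/(2q)\rfloor$ real numbers with mean zero and variance one. Note that $p/M\le4q$. Let $Y=X_J$, where $J\in\calH$ is unknown. The learner picks at random a coordinate $i$ with $Z_i=Y$ and returns $\fh(z)=z_i$. It picks $i\neq J$ with probability at most $(m+1)p/M\le4q(m+1)$, and its excess risk is then $2$.

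Let $\PP_0$ be the law under which $Y$ has the same marginal but is independent of $X$. A valid method has $\PP_0(S\ne\emptyset)\le q$. Let $\overline\PP$ be the mixture over uniform $J$, and let $C=|\{j:X_j=Y\}|$. Then $d\overline\PP/d\PP_0=MC/p$, so
$$\overline\PP(S\neq\emptyset)\le\frac Mp\,q+\overline\PP(C\ge2)\le\frac12+4q\le\frac34 .$$

(b) Let $(X_1,X_2)$ be standard Gaussian variables with correlation $\varrho=(\kappa-1)/(\kappa+1)$, and take $D=(1-\varrho)I$. The decoupler has constant at most $\kappa$ by Proposition \ref{prop:kappa}(a), and $h=X_1+X_2$ with $S=\emptyset$ gives equality. Let $Y=X_J+\calN(0,1)$ with $J\in\{1,2\}$. The average of all coordinates of $Z$ has excess risk at most $1-\varrho\le2/\kappa$.

The two data distributions have Kullback--Leibler divergence $n(1-\varrho)$, so their total variation distance is at most $\sqrt{n/\kappa}$. The false discovery proportions of $S$ under $J=1$ and $J=2$ add up to $1\{S\ne\emptyset\}$. Under either law, a valid method therefore has $\PP(S\ne\emptyset)\le2q+\sqrt{n/\kappa}\le1/2$.
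\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We use the standard facts that $\psi(\mu,\alpha)$ increases in $|\mu|$ to the limit $1+\alpha^2$, and that $\psi(0,\alpha)=2\{(1+\alpha^2)\Pb(\alpha)-\alpha\phi(\alpha)\}$. Put
$$F(\alpha)=\epsilon(1+\alpha^2)+(1-\epsilon)\psi(0,\alpha),\qquad F'(\alpha)=2\epsilon\alpha-4(1-\epsilon)\{\phi(\alpha)-\alpha\Pb(\alpha)\}.$$
The function $F$ is strictly convex. Its minimizer $\alpha_*$ tends to infinity as $\epsilon\to0$, and $F'(\alpha_*)=0$ gives $F(\alpha_*)=\epsilon+2(1-\epsilon)\Pb(\alpha_*)$.

Define $\alpha_q$ by $2(1-\epsilon)\Pb(\alpha_q)=q\epsilon/(1-q)$. It also tends to infinity. Since $\phi(\alpha)-\alpha\Pb(\alpha)\le\Pb(\alpha)/\alpha$,
$$F'(\alpha_q)\ge2\epsilon\alpha_q-\frac{2q\epsilon}{(1-q)\alpha_q}>0$$
for small $\epsilon$. We can therefore choose $\delta$ with $F(\alpha_*)<\delta<F(\alpha_q)$. Because $\delta/\epsilon\ge1+\alpha_*^2\to\infty$, we may fix $\epsilon$ so small that in addition
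\begin{equation}\label{eq:half}
2(1-\epsilon+\rho)\Pb(\alpha_q)+\epsilon\le\delta/2 .
\end{equation}

For the oracle, set $\rho=0$ and $\alpha=\alpha_*$. The right side of \eqref{eq:se1} lies between $\sigma^2$ and $\sigma^2+\tau^2F(\alpha_*)/\delta$. So \eqref{eq:se1} has a solution with $\tau^2\le\sigma^2/\{1-F(\alpha_*)/\delta\}$. The numerator in \eqref{eq:se2} is at most $F(\alpha_*)<\delta$, so the corresponding $\lambda$ is positive. Also $\psi(0,\alpha_*)\le F(\alpha_*)<\delta$. Hence this pair is the solution at that $\lambda$, and $\inf_\lambda R^\infty(\lambda)$ is bounded uniformly in $A$.

Now return to the given $\rho$, and let $\lambda=\lambda(A)$ satisfy $\FDP^\infty_\rho(\lambda)\le q$. As $\omega\le1$, this forces $\alpha\ge\alpha_q$. Then \eqref{eq:se2} and \eqref{eq:half} give $\lambda\ge\alpha\tau/2$.

Suppose $\lambda$ stayed bounded along a sequence $A\to\infty$. Since $\tau\ge\sigma$ and $\alpha\geq\alpha_q$, both $\alpha$ and $\tau$ would be bounded, and $\psi(A/\tau,\alpha)=1+\alpha^2-o(1)$. Dividing \eqref{eq:se1} by $\tau^2$ would give $1\ge F(\alpha_q)/\delta-o(1)$, a contradiction. Hence $\lambda\to\infty$.

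Finally, in the system with $\rho=0$ at this $\lambda$, the threshold $\alpha\tau$ is at least $\lambda$. When $W\le0$, a coefficient equal to $A$ is therefore underestimated by at least $\min(A,\lambda)$. So $R^\infty(\lambda)\ge\epsilon\min(A,\lambda)^2/2\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
(a) Let $V_0(s)=|\{j\in\calH_0:T_j\ge s\}|$ and $\Delta=\sup_s|V(s)/r-V_0(s)/|\calH_0||$. Given $\beta$ and the pooled null and knockoff scores, the knockoff scores are a simple random sample of size $r\to\infty$. Chebyshev's inequality on a finite grid of quantiles shows that $\Delta\to0$ in probability.

If $s$ is at most the largest unselected score, then \eqref{eq:wbc} fails at $s$. It holds at $\widehat t$ when $\widehat t<\infty$, and $R(\infty)=V(\infty)=0$. Subtracting, in either case,
$$q\{R(s)-R(\widehat t\,)\}\le\frac p{1+r}\{V(s)-V(\widehat t\,)+1\}+1\le\frac{V_0(s)-V_0(\widehat t\,)}{\pi_0}+p\Big(2\Delta+\frac1r+\frac1p\Big).$$
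The two differences at the ends count the unselected features, and the unselected nulls, with score at least $s$. Let $u_0$ and $u_1$ be the sums of $b_j^2$ over the unselected nulls and nonnulls, and put $c=q\pi_0$. Integrating over $s\in[0,L]$, and letting $p\to\infty$ and then $L\to\infty$, we get
\begin{equation}\label{eq:band}
c\,(u_0+u_1)\le u_0+o_{\PP}(p).
\end{equation}
Let $v$ be the sum of $(b_j-\beta_j)^2$ over the unselected nonnulls. On $\calH\setminus S$, the squared error of $b$ is $u_0+v$. The squared error of $b_S$ there is at most
$$(\sqrt{u_1}+\sqrt v)^2\le\frac{u_1}{1-c}+\frac vc\le\frac{u_0+v}{c}+o_{\PP}(p),$$
by \eqref{eq:band} and because $c\to q(1-\epsilon)\in(0,1)$. On $S$ the two estimators agree, which proves (a).

(b) Since $r/p\to0$, the augmented Lasso has the limit law with $\rho=0$. Convergence of that law with second moments verifies the hypothesis of (a), and gives $\|b_\calH-\beta\|_2^2\le pR^\infty(\lambda)+o_\PP(p)$. This yields the first bound.

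The same convergence applies, as an upper bound, to the upper semicontinuous function $1\{\beta=0\}b^2$. It gives
$$u_0\le\sum_{j\in\calH_0}b_j^2\le p(1-\epsilon)\tau^2\psi(0,\alpha)+o_\PP(p).$$
Now $\tau^2\psi(0,\alpha)\le R^\infty(\lambda)$, because $\psi$ is smallest at $\mu=0$. So \eqref{eq:band} gives $\|b_\calH-b_S\|_2^2=u_0+u_1\le pR^\infty(\lambda)/q+o_\PP(p)$. The triangle inequality yields the second bound.
\end{proof}

\section{Computing the scores}\label{app:comp}
We use a stochastic form of the Frank--Wolfe method for minimum-norm load vectors \cite{DCS}. Let $d=(m+1)p$, scale so that $|\fh|\le1$, and start from $x^0=0$. Step $l$ is as follows.
\begin{enumerate}
\item Order the coordinates by increasing $x^{l-1}$, breaking ties at random. Let $A_s$ be the set of the first $s$ coordinates.
\item Draw $U$, and draw $Z,Z'$ independently given $U$. Let $Z^s$ equal $Z'$ on $A_s$ and $Z$ elsewhere, and put $G_s=\frac12\{\fh(Z)-\fh(Z^s)\}^2$ for $s=0,\dots,d$.
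\item Let $w^l$ assign $G_s-G_{s-1}$ to the $s$th coordinate, and set $x^l=(w^1+\dots+w^l)/l$.
\end{enumerate}

\begin{proposition}
Run the filter with the positive part of $x^l$ in place of $T$. Theorem \ref{thm:fdr} holds unchanged. Theorems \ref{thm:power} and \ref{thm:pred} hold with $\|\fh-f\|^2$ replaced by $\|\fh-f\|^2+2d\zeta$, where $\zeta=\|x^l-T\|_\infty$ satisfies $\EE\zeta\le3\sqrt{d/l}$.
\end{proposition}
\begin{proof}
The algorithm is equivariant in distribution, which is all that the proof of Theorem \ref{thm:fdr} requires.

Given the past and the ordering, $\EE G_s=g(A_s)$. So the conditional mean $\bar w$ of $w^l$ is the load vector that gives each $a_B$ to the earliest member of $B$. It minimizes $\langle x^{l-1},\cdot\rangle$ over $\mathcal P$, while $T$ minimizes $\langle T,\cdot\rangle$ over $\mathcal P$. Hence $\langle x^{l-1}-T,\bar w-T\rangle\le0$. Moreover
$$l(x^l-T)=(l-1)(x^{l-1}-T)+(w^l-T),\qquad\|w^l-T\|_2^2\le9d .$$
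By induction, $l^2\,\EE\|x^l-T\|_2^2\le9dl$, which bounds $\EE\zeta$.

Write $x$ for the positive part of $x^l$, and let $t'$ be the largest unselected $x_j$. Apply \eqref{eq:tight} at $t'+\zeta$, Lemma \ref{lem:count} to $x$, and then \eqref{eq:core}. In place of \eqref{eq:chain} we obtain
$$\|\calQ_2\fh\|^2\le\sum_{j\in\calH}\min(x_j,t')+p\zeta\le\frac{\theta}{1-\theta}(e_3+mp\zeta)+p\zeta\le\frac{\theta}{1-\theta}(e_3+2d\zeta),$$
using $1/\theta\le m+1$. The rest of both proofs is unchanged.
\end{proof}

\end{document}
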